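\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem*{thm-Main}{Theorem~\ref{thm:Main}}
\newtheorem*{thm-Three}{Theorem~\ref{thm:Three}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Ztwo}{\mathbb{Z}/2}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Sys}{\operatorname{\mathsf{Sys}}}
\newcommand{\Vol}{\operatorname{\mathsf{Vol}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssminus}{\smallsetminus}

\begin{document}

\title[Isosystolic Inequalities and Supports of Cocycles]{On Isosystolic Inequalities and\\ Supports of Singular Cocycles}
\author{Claude}
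\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakamura's inequality
\[
\Sys(M,g)^n \leq n!\,\Vol(M,g)
\]
for complete riemannian $n$-manifolds that have a cover of maximal $\Ztwo$-cup-length. We minimize the supports of singular $1$-cocycles, so that cutting and pasting amounts to adding the coboundary of an indicator function. The result is a trace inequality, which we apply to the powers of one bump function. The proof uses no Poincar\'e duality, dual hypersurfaces or triangulations, and it treats closed and non-compact manifolds at once. We also derive Nakamura's inequality for 3-manifolds without virtual fibering.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

Let $(M,g)$ be a complete riemannian $n$-manifold. Its \emph{systole} $\Sys(M,g)$ is the greatest lower bound for the lengths of its non-contractible loops. An \emph{isosystolic inequality} is a bound
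\[
\Sys(M,g)^n \leq C\,\Vol(M,g)
\]
in which one constant $C$ serves for all $g$. Gromov \cite{Gromov} proved such a bound for all closed essential manifolds. Developing a method of Papasoglu \cite{Papasoglu}, Nabutovsky \cite{Nabutovsky} showed that $C=2^{n-1}n!$ suffices for them.

\subsection{Maximal Cup-Length}

For a class of manifolds that includes $T^n$ and $\RP^n$, Guth \cite{Guth} had earlier found a proof by nearly minimizing hypersurfaces, modeled on the work of Schoen and Yau on scalar curvature.

\begin{thmalpha}[Guth]
If a closed riemannian $n$-manifold $(M,g)$ carries $n$ classes in $H^1(M;\Ztwo)$ with non-zero product, then $\Sys(M,g)^n \leq (8n)^n\Vol(M,g)$.
\end{thmalpha}

Nakamura \cite{Nakamura} lowered the constant to $n!$, and extended the result to covers and to non-compact manifolds. We reprove his theorem in \S\ref{sec:Proof}. Below, $H^*_c$ denotes cohomology with compact support.

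\begin{thm-Main}[Nakamura]
Let $\hat M$ be a cover, of any degree, of a smooth $n$-manifold $M$. Let each of $\zeta_1,\dots,\zeta_n$ belong to $H^1(\hat M;\Ztwo)$ or to $H^1_c(\hat M;\Ztwo)$, at least one of them to the latter, and assume $\zeta_1\cup\dots\cup\zeta_n\neq0$ in $H^n_c(\hat M;\Ztwo)$. Then every complete riemannian metric $g$ on $M$ satisfies
\[
\Sys(M,g)^n \leq n!\,\Vol(M,g).
\]
\end{thm-Main}

This is \cite[Thm.\,3.5]{Nakamura}, in the form given in the introduction of that paper. When $\hat M$ is closed, we have $H^*_c=H^*$, and the statement is \cite[Thm.\,2.3]{Nakamura}.

\subsection{Hypersurfaces, Polyhedra, and Cocycles}

Nakamura's proof represents the Poincar\'e dual of one class by a nearly minimizing smooth hypersurface. Lefschetz duality and curve factoring show that the hypersurface bounds inside a ball. It is then cut, capped with part of a sphere, and smoothed, and a ball estimate is applied to it inductively. The non-compact case needs a separate representation lemma and duality with supports.

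The closest later proof known to us is that of Avvakumov, Balitskiy, Hubard, and Karasev \cite{ABHK}, whose theorem also covers compact polyhedra, integral classes, and classes of unequal lengths. They minimize over subpolyhedra off which a class vanishes, and replace duality by the Lusternik--Schnirelmann lemma; see also \cite{ABG}. In both proofs the cut becomes the ambient space of the next step. It must therefore remain a manifold or a riemannian polyhedron under surgery, and it must inherit the cohomological hypothesis.

Here the cuts are supports of singular cocycles, all defined on the original manifold. This removes three parts of the work.
\begin{itemize}
\item No hypersurface has to be constructed, capped or smoothed. Surgery is the formula $a\mapsto a+dh$, with $h$ an indicator function (Lemma~\ref{lem:Erase}). It visibly preserves the class, with or without compact support.
\item The cuts need no triangulation, cohomology or intrinsic metric, since they serve only as domains of integration. The cup product is used once, to see that $n$ supports have a common point (Lemma~\ref{lem:Meet}).
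\item No ball estimate is carried through an induction. Minimality gives the trace inequality $\int_Y\varphi\leq\frac12\int_X|\nabla\varphi|+\eps$ for a cut $Y$ of $X$ (Lemma~\ref{lem:Trace}), and $n!$ comes from differentiating the $n$-th power of a bump function $n$ times.
\end{itemize}

Several ideas are inherited. Descent through successive near-minimizers is Guth's. The factor $\frac12$ comes from comparing two complementary competitors, as in Nakamura's work. The use of cuts that need not be cycles goes back to Papasoglu, and Lemma~\ref{lem:Meet} is the Lusternik--Schnirelmann argument at the level of cochains. The passage to covers is due to Katz, Katz, Sabourau, Shnider, and Weinberger \cite{KKSSW}.

\subsection{Applications}

Nakamura applies his inequality to space forms and to 3-manifolds. For the latter he treats the eight geometries, the JSJ pieces and connected sums in turn, using virtual fibering and tameness theorems \cite[\S\S5--7]{Nakamura}. In \S\ref{sec:Three} we obtain his conclusion \cite[Thm.\,7.1]{Nakamura} from the existence of surface subgroups.

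\begin{thm-Three}[Nakamura]
Let $M$ be a closed 3-manifold other than a connected sum of copies of $S^3$, lens spaces of odd order, and $S^2$-bundles over $S^1$. Then $\Sys(M,g)^3\leq6\,\Vol(M,g)$ for every riemannian metric $g$.
\end{thm-Three}

\subsection{Conventions}

Manifolds are smooth, connected and without boundary; submanifolds may be disconnected. The open ball of radius $R$ about $x$ is $B(x,R)$. Cochains are singular, with coefficients in $\Ztwo$, and $d$ is the coboundary. In particular, a $0$-cochain is an \emph{arbitrary} function to $\Ztwo$. As in \cite[\S3.3]{Hatcher}, $H^*_c(M)$ is computed from the cochains that \emph{vanish at infinity}, that is, on all simplices in the complement of some compact set. Representatives of classes in $H^*_c(M)$ are always taken in this complex.

\section{Closed and Non-Compact Manifolds} \label{sec:Proof}

This section contains the whole proof of Theorem~\ref{thm:Main}. From topology we quote the theorem on small simplices \cite[Prop.\,2.21]{Hatcher}: for an open cover $\mathcal U$, the complex generated by simplices lying in members of $\mathcal U$ includes into the singular chain complex as a chain homotopy equivalence. From analysis we use Sard's theorem, the coarea formula for smooth functions, and the mollification of a Lipschitz function.

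\subsection{Supports}

The \emph{support} of a cochain $a$ on $M$ is the closed set $\supp a$ of points each of whose neighborhoods contains a simplex on which $a$ is non-zero.

\begin{lem} \label{lem:Meet}
Let $a_1,\dots,a_n$ be $1$-cocycles on $M$, at least one of which vanishes at infinity. If $c=a_1\cup\dots\cup a_n$ is non-zero in $H^n_c(M)$, then the supports of $a_1,\dots,a_n$ have a common point.
\end{lem}

\begin{proof}
Let $\mathcal U$ consist of the open sets on all of whose simplices $c$ vanishes. The value of $c$ on a simplex is a product of values of the $a_i$ on its edges. Hence $\mathcal U$ contains the complement of a compact set, and if the supports have no common point, $\mathcal U$ covers $M$. In that case, by the theorem on small simplices, the cochains that vanish on all simplices lying in members of $\mathcal U$ form an acyclic complex. So $c=db$ for one such cochain $b$. Since $b$ vanishes at infinity, $c$ is zero in $H^n_c(M)$.
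\end{proof}

Call two $1$-cocycles \emph{equivalent} if they differ by $dh$, where $h:M\to\Ztwo$ is zero outside a compact set. A cocycle equivalent to a representative of a class, in $H^1$ or in $H^1_c$, is again a representative of that class.

\begin{lem}[Erasing Lemma] \label{lem:Erase}
Let $a$ be a $1$-cocycle on $M$ whose restriction to an open set $B$ is a coboundary, and let $U$ be an open set with compact closure in $B$. Then there are cocycles $b_0,b_1$ equivalent to $a$, and disjoint relatively open sets $P_0,P_1\subset\partial U$, such that
\[
\supp b_i\subset(\supp a\ssminus U)\cup P_i \qquad (i=0,1).
\]
\end{lem}

\begin{proof}
Write $a=df$ on $B$. The function $f:B\to\Ztwo$ is locally constant on $B\ssminus\supp a$. Let $h_i$ be the indicator function of $U\cap\{f=i\}$, and put
\[
b_i=a+dh_i,\qquad P_i=(\partial U\ssminus\supp a)\cap\{f=i\}.
\]
On $U$ the function $f+h_i$ is constant, so $b_i=d(f+h_i)$ vanishes there. A point outside $U\cup\supp a\cup P_i$ either lies outside $\bar U$, or has a neighborhood on which $f\neq i$. In both cases $a$ and $h_i$ vanish near that point, and hence so does $b_i$.
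\end{proof}

\subsection{Trace Inequality}

Now let $M$ be riemannian. A \emph{$k$-set} is a closed subset of a finite union of properly embedded smooth $k$-dimensional submanifolds of $M$. On a $k$-set, integrals and the measure $|\cdot|$ refer to $k$-dimensional volume, which is the counting measure when $k=0$. Compact $k$-sets have finite measure.

Let $X$ be a $k$-set with $k\geq1$, and let $\varphi:M\to[0,1]$ be smooth with compact support. By Sard's theorem, applied on each of the submanifolds, $X\cap\{\varphi=t\}$ is a compact $(k-1)$-set for almost every $t\in(0,1)$. We call these $t$ \emph{generic}. Splitting $X$ into Borel pieces, each inside one submanifold, we get from the coarea formula
\begin{equation} \label{eqn:Coarea}
\int_0^1\big|X\cap\{\varphi=t\}\big|\,dt\leq\int_X|\nabla\varphi|.
\end{equation}

A class $\zeta$ in $H^1(M)$ or $H^1_c(M)$ \emph{vanishes on} an open set $B$ if its image in $H^1(B)$ is zero. A \emph{test function} for $\zeta$ is a smooth function $\varphi:M\to[0,1]$ with compact support in such a set $B$.

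\begin{lem}[Trace Lemma] \label{lem:Trace}
Let $X$ be a $k$-set with $k\geq1$, and let $\eps>0$. Suppose that $\zeta\in H^1_c(M)$, or that $\zeta\in H^1(M)$ and $X$ is compact. Then $\zeta$ has a representative $a$ such that $Y=X\cap\supp a$ is a compact $(k-1)$-set and
\[
\int_Y\varphi\;\leq\;\frac12\int_X|\nabla\varphi|+\eps
\]
for every test function $\varphi$ for $\zeta$.
\end{lem}

\begin{proof}
Call a representative \emph{admissible} if its support meets $X$ in a compact $(k-1)$-set. To find one, start from any representative. Its support meets $X$ in a compact set. Cover this set by finitely many sets $\{\varphi_j>t_j\}$, where $\varphi_j$ is a bump function in a coordinate ball and $t_j$ is generic, and apply Lemma~\ref{lem:Erase} to each in turn. The resulting support meets $X$ only within the sets $X\cap\{\varphi_j=t_j\}$, so the resulting cocycle is admissible.

Choose an admissible $a$ for which the measure of $Y=X\cap\supp a$ is within $\eps$ of the infimum. Given a test function $\varphi$ and a generic $t$, apply Lemma~\ref{lem:Erase} with $U=\{\varphi>t\}$. Since $\partial U\subset\{\varphi=t\}$, both $b_0$ and $b_1$ are admissible, and therefore
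\[
|Y|-\eps\leq|Y\ssminus U|+|X\cap P_i|\qquad(i=0,1).
\]
The sets $P_0$ and $P_1$ are disjoint, so the average of these two inequalities gives
\[
\big|Y\cap\{\varphi>t\}\big|\leq\tfrac12\big|X\cap\{\varphi=t\}\big|+\eps.
\]
Integrate over $t\in(0,1)$ and use \eqref{eqn:Coarea}.
\end{proof}

\subsection{Volume of Balls}

We apply the Trace Lemma once for each class.

\begin{thm} \label{thm:Balls}
Let $(M,g)$ be a complete riemannian $n$-manifold. Let $\zeta_1,\dots,\zeta_n$ be classes in $H^1(M)$ or $H^1_c(M)$, at least one in the latter, with non-zero product in $H^n_c(M)$. Suppose that each of them vanishes on every open ball of radius $\rho$, where $0<\rho<\infty$. Then for every $\eta>0$ there is a point $x\in M$ with
\[
\Vol B(x,R)\geq\frac{(2R)^n}{n!}-\eta\qquad\text{for all }R\in(0,\rho].
\]
\end{thm}

\begin{proof}
After rescaling and reordering, we may assume $\rho=\frac12$ and $\zeta_1\in H^1_c(M)$. Put $\eps=\eta/n$ and $X_0=M$. For $j=1,\dots,n$, Lemma~\ref{lem:Trace} applied to $X_{j-1}$ and $\zeta_j$ gives a representative $a_j$ and a compact $(n-j)$-set $X_j=X_{j-1}\cap\supp a_j$. By Lemma~\ref{lem:Meet}, the finite set $X_n$ contains a point $x$.

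Let $0<r<R\leq\frac12$. Choose a smooth function $u:M\to[0,1]$, with compact support in $B(x,R)$, such that $u(x)\geq2r$ and $|\nabla u|\leq2$. To obtain it, take $\lambda<2$ and $0<s<R$ with $\lambda s>2r$, and mollify the $\lambda$-Lipschitz function $\lambda\max\{s-\dist(x,\cdot),0\}$, whose support is compact by completeness. Mollification in charts changes the values, and enlarges the support and the Lipschitz constant, by arbitrarily little; see \cite{GW}.

Set
\[
I_0=\Vol B(x,R),\qquad I_j=\int_{X_j}\frac{u^j}{j!}\quad(1\leq j\leq n).
\]
The function $u^j/j!$ is a test function for $\zeta_j$. Its gradient is zero outside $B(x,R)$, and has norm at most $2u^{j-1}/(j-1)!$ inside. The trace inequality thus gives $I_j\leq I_{j-1}+\eps$. Since $x\in X_n$,
\[
\frac{(2r)^n}{n!}\leq I_n\leq I_0+n\eps=\Vol B(x,R)+\eta.
\]
Let $r$ tend to $R$.
\end{proof}

\begin{rem}
By Gromov's curve factoring lemma (see \cite{Guth}), a class vanishes on all open balls of radius $\rho$ if it is zero on all loops shorter than $2\rho$. Hence Theorem~\ref{thm:Balls} also gives the ball estimate \cite[Thm.\,2.2]{Nakamura} for closed $M$, on taking a limit point of the centers as $\eta\to0$. We do not need this below.
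\end{rem}

\begin{thm}[Nakamura] \label{thm:Main}
Let $\hat M$ be a cover, of any degree, of a smooth $n$-manifold $M$. Let each of $\zeta_1,\dots,\zeta_n$ belong to $H^1(\hat M;\Ztwo)$ or to $H^1_c(\hat M;\Ztwo)$, at least one of them to the latter, and assume $\zeta_1\cup\dots\cup\zeta_n\neq0$ in $H^n_c(\hat M;\Ztwo)$. Then every complete riemannian metric $g$ on $M$ satisfies
\[
\Sys(M,g)^n \leq n!\,\Vol(M,g).
\]
\end{thm}

\begin{proof}
There is nothing to prove if the systole is zero, so let $0<2\rho<\Sys(M,g)$. Lift $g$ to complete metrics on $\hat M$ and on the universal cover $\tilde M$. A ball $\hat B\subset\hat M$ of radius $\rho$ is the image of a ball $\tilde B\subset\tilde M$ of radius $\rho$. Any two points of $\tilde B$ are less than $2\rho$ apart, so the composite $\tilde B\to\hat B\to M$ is injective. It follows that $\Vol\hat B\leq\Vol(M,g)$, and that the inclusion of $\hat B$ in $\hat M$ factors through $\tilde M$. As $H^1(\tilde M)=0$, every $\zeta_i$ vanishes on $\hat B$.

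Theorem~\ref{thm:Balls}, applied to $\hat M$, now gives $(2\rho)^n/n!\leq\Vol(M,g)+\eta$ for every $\eta>0$. Let $\eta\to0$ and $2\rho\to\Sys(M,g)$.
\end{proof}

\section{Space Forms and Three-Manifolds} \label{sec:Three}

In this section we recover the principal applications in \cite{Nakamura}. Space forms are handled exactly as they are there. A compact euclidean space form is covered by $T^n$, and a spherical space form whose group has even order is covered by $\RP^n$, so Theorem~\ref{thm:Main} applies to both. For 3-manifolds we take a shorter route.

\subsection{Surface Subgroups}

Borghini \cite{Borghini} used covers associated with surface subgroups, including those of 3-manifold groups, to bound the systolic area of 2-complexes. The same covers serve here, because duality supplies the third class.

\begin{prop} \label{prop:Surface}
Let $M$ be a closed 3-manifold. If $\pi_1(M)$ has a subgroup $G$ isomorphic to $\Ztwo$ or to the fundamental group of a closed aspherical surface, then $\Sys(M,g)^3\leq6\,\Vol(M,g)$ for every riemannian metric $g$.
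\end{prop}

\begin{proof}
The space $K(G,1)$ is homotopy equivalent to $\RP^\infty$ or to the surface, so it carries two classes of degree one with non-zero product. Let $\hat M$ be the cover with fundamental group $G$. One can build $K(G,1)$ from $\hat M$ by attaching cells of dimension at least three, so $H^2(K(G,1))\to H^2(\hat M)$ is injective. We obtain $\zeta_2,\zeta_3\in H^1(\hat M)$ and $z\in H_2(\hat M;\Ztwo)$ with $\langle\zeta_2\cup\zeta_3,z\rangle\neq0$.

By Poincar\'e duality \cite[Thm.\,3.35]{Hatcher}, $z=[\hat M]\cap\zeta_1$ for some $\zeta_1\in H^1_c(\hat M)$. Then $\langle\zeta_1\cup\zeta_2\cup\zeta_3,[\hat M]\rangle=\langle\zeta_2\cup\zeta_3,z\rangle\neq0$, and Theorem~\ref{thm:Main} applies.
\end{proof}

\subsection{Closed Three-Manifolds}

We quote the following results; see \cite{AFW} for an account of geometrization and its consequences.
\begin{enumerate}
\item[(i)] By Perelman's geometrization theorem, a closed 3-manifold with finite fundamental group is a spherical space form. If the order is odd, the classification of these forms shows that it is $S^3$ or a lens space.
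\item[(ii)] A closed irreducible 3-manifold whose fundamental group is infinite and has no element of order two is aspherical. This follows from the sphere and projective plane theorems \cite{Epstein}.
\item[(iii)] By geometrization, a closed orientable aspherical 3-manifold is hyperbolic or has $\mathbb Z^2$ in its fundamental group.
\item[(iv)] The fundamental group of a closed hyperbolic 3-manifold contains that of a closed hyperbolic surface, by Kahn and Markovic \cite{KM}.
\end{enumerate}

\begin{thm}[Nakamura] \label{thm:Three}
Let $M$ be a closed 3-manifold other than a connected sum of copies of $S^3$, lens spaces of odd order, and $S^2$-bundles over $S^1$. Then $\Sys(M,g)^3\leq6\,\Vol(M,g)$ for every riemannian metric $g$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:Surface}, we may assume that $\pi_1(M)$ has no element of order two. Some prime summand $P$ of $M$ is not among the listed manifolds. It is irreducible, and $\pi_1(P)$ is a subgroup of $\pi_1(M)$. By (i) this subgroup is infinite, so $P$ is aspherical by (ii). Applying (iii) and (iv) to $P$ or to its orientable double cover, we find the group of a closed aspherical surface inside $\pi_1(M)$. Proposition~\ref{prop:Surface} completes the proof.
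\end{proof}

\end{document}
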